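\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\sC}{{}^*\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cexp}{\mathcal{C}^*_{\exp}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
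\DeclareMathOperator{\ev}{ev}

\title{Exponential integrals over arbitrary $P$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambille, Cubides Kovacsics and Leenknegt proved that, in a $P$-minimal expansion of a finite extension of $\Q_p$, the parametric integral of an exponential*-constructible function in normal form is again exponential*-constructible. We extend this theorem to every $P$-minimal field and remove the normal form hypothesis.

A $P$-minimal theory need not have a locally compact model, so the integral must first be constructed. We show that there is a canonical one, and that it satisfies Fubini's theorem, change of variables and Fourier inversion. Loci of integrability are zero loci, and integrable functions have normal forms in any number of variables. Neither definable Skolem functions nor the Jacobian property are used.
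\end{abstract}

\maketitle

\section{Introduction}

$P$-minimality is a property of a theory, but the integration theorems for $P$-minimal structures in \cite{CuLe,CCL} concern one kind of model only: expansions of $p$-adic fields, that is, of finite extensions of $\Q_p$. This paper removes that restriction. We first review what is known over $p$-adic fields, then set up the functions to be integrated over a general field, and finally state the results.

\subsection{Stability over $p$-adic fields}
Let $K_0$ be a field elementarily equivalent to a $p$-adic field $F$. In $K_0$ and in its elementary extensions, $\ord$ denotes the valuation, $\Gamma$ the value group, $\cO$ the valuation ring, $\cM$ its maximal ideal and $q$ the size of the residue field. The ball of radius $\gamma$ around $a$ is $B_\gamma(a)=\{x\mid\ord(x-a)\geqslant\gamma\}$. For a tuple $a$, the same symbol denotes a product of such balls, which we call a \emph{box}.

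An expansion of $K_0$ is \emph{$P$-minimal} \cite{HM} if, in each model of its theory, all definable subsets of the field are semi-algebraic. We fix such an expansion and add $\Gamma$ as a second sort. The letter $Y$ always stands for a finite product of copies of the two sorts, and $S$ for a definable set of parameters. We write $f_s=f(s,\cdot)$, and extend functions by zero when convenient.

Suppose for the moment that $K_0=F$, and let $\psi$ be an additive character that is trivial on $\cM$ but not on $\cO$. A \emph{multi-ball} over $X$ will mean a definable set $A\subseteq X\times K_0$ whose fibers are unions of a fixed finite number of cosets of $\cM$, each of them a maximal ball of the fiber. Let $\psi(A_x)$ be the sum of the values of $\psi$ on these cosets.

\begin{definition}[\cite{De85,CCL}]\label{def:classes}
The algebra $\cC(X)$ of \emph{constructible} functions is generated over $\Q$ by the functions $\alpha$ and $q^\alpha$, for definable $\alpha\colon X\to\Gamma$. The algebra $\Cexp(X)$ of \emph{exponential*-constructible} functions is generated by $\cC(X)$ and the functions $x\mapsto\psi(A_x)$.

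If $X\subseteq S\times Y$, a \emph{normal form} of $f\in\Cexp(X)$ is an expression $f=\sum_ih_i\psi(A^i)$ in which $h_i\in\cC(X)$ and $h_i(s,\cdot)$ is integrable for all $i$ and $s$.
\end{definition}

Stability of constructible functions under integration is due to Denef \cite{De85} for semi-algebraic sets, to Cluckers \cite{Cl04} for subanalytic sets, and to Cubides Kovacsics and Leenknegt \cite{CuLe} for $P$-minimal expansions of $F$. In the first two settings, Cluckers and Loeser \cite{CLexp} added the character, and Cluckers, Gordon and Halupczok \cite{CGH} removed all hypotheses on the form of the integrand by means of the Jacobian property. Our starting point is the following.

\begin{theorem}[Chambille, Cubides Kovacsics, Leenknegt {\cite[Theorems A and B]{CCL}}]\label{thm:CCL}
Let $K_0=F$, let $X\subseteq S\times Y$ be definable, and let $f\in\Cexp(X)$ with $f_s$ integrable for all $s$. If $Y=\Z^n$, or if $Y=F^n$ and $f$ has a normal form, then $s\mapsto\int f_s$ belongs to $\Cexp(S)$.
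\end{theorem}

They conjectured that a normal form always exists when $Y=F$ \cite[Conjecture 1.14]{CCL}. They restricted to $K_0=F$ because no integral was available otherwise. The restriction matters: there are $P$-minimal theories with no model on a $p$-adic field (see the introduction of \cite{Jo}), and the example without Skolem functions in \cite{CN} lives on a non-standard field.

\subsection{The algebra $\Cexp$ over an arbitrary $P$-minimal field}
Now let $K_0$ be arbitrary. The torsion subgroup $T$ of $K_0/\cM$ consists of the classes of elements of valuation at least $-c$ for some $c\in\N$. It does not grow in elementary extensions. Fix a character $\psi_0\colon T\to\C^\times$ that is non-trivial on $\cO/\cM$.

\begin{definition}
Let $R$ be the commutative $\C$-algebra with generators $[\gamma]$, $q^\gamma$ and $\psi(b)$, for $\gamma$ in the value group of $K_0$ and $b\in K_0/\cM$, and relations
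\begin{gather*}
[\gamma+\gamma']=[\gamma]+[\gamma'],\qquad q^{\gamma+\gamma'}=q^\gamma q^{\gamma'},\qquad\psi(b+b')=\psi(b)\psi(b'),\\
[1]=1,\qquad q^1=q,\qquad\psi(t)=\psi_0(t)\quad(t\in T).
\end{gather*}
Reading $\alpha$ as $[\alpha]$, Definition \ref{def:classes} gives algebras $\cC(X)$ and $\Cexp(X)$ of functions $X\to R$.
\end{definition}

For $K_0=F$ we have $R=\C$, and nothing has changed. To speak of convergence in general, we use the following device.

\begin{definition}
A \emph{realization} of $K_0$ is an elementary extension $K$, together with an identification of its underlying field with an ultrapower ${}^*F$, and an internal character $\psi\colon K/\cM\to\sC^\times$ extending $\psi_0$.
\end{definition}

Here an object is \emph{internal} if it is an ultraproduct of standard objects. Realizations exist by the Keisler--Shelah theorem \cite{Sh}: the fields $K_0$ and $F$ have isomorphic ultrapowers, this identifies $T$ with $F/\cM$, and we can take $\psi={}^*\psi_0$. An expansion of $F$ is a realization of itself, which we call \emph{trivial}. In a realization $\Gamma={}^*\Z$, so there is an evaluation homomorphism $\ev\colon R\to\sC$. An expression for $f\in\Cexp(X)$ defines a function $f_K\colon X(K)\to\sC$.

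Only the field structure of $K$ comes from $F$. Definable subsets of $K$ are semi-algebraic, so they are internal and have a Haar measure in ${}^*[0,\infty]$. Definable subsets of $K^2$ are not assumed to be internal, and neither are functions such as $\psi\circ\theta$ with $\theta\colon K\to K$ definable. \L o\'s's theorem says nothing about them.

\begin{definition}
A \emph{step function} on a $K$-definable set $X$ is a function $w\circ\alpha$, where $\alpha\colon X\to\Gamma^d$ is $K$-definable and $w$ is internal with values in $\sC$ or ${}^*[0,\infty]$. Let $\cE(X)$ be the algebra generated by the $\sC$-valued step functions and the functions $\psi(A_x)$, for $K$-definable multi-balls $A$.
\end{definition}

\subsection{Overview of main results}
The first two theorems hold in any realization $K$. Sums over $\Gamma^d$, limits and one-variable integrals of internal functions are taken in the internal sense, and ``$<\infty$'' means ``in ${}^*\mathbb R$''.

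\begin{mainthm}\label{thm:A}
Let $h\geqslant0$ be a step function on $Y$. Integrating $h$ over one variable gives a step function, and the iterated integral $\int h$ is independent of the order of the variables. If $Y=K^n$ and $\phi\colon U\to V$ is a $K$-definable bijection between subsets of $K^n$, then
\[
\int_Vh=\int_U(h\circ\phi)\,|\det D\phi|.
\]
\end{mainthm}

Here $|a|=q^{-\ord a}$ for $a\in K$, and we put $D\phi=0$ where the derivative is undefined. We write $\mu(Z)=\int\one_Z$ if $\one_Z$ is a step function, and call $Z$ \emph{null} if $\mu(Z)=0$. A function $f\in\cE(Y)$ is \emph{integrable} if $|f|\leqslant H$ for some step function $H$ with $\int H<\infty$. An a priori weaker condition turns out to be equivalent; see Lemma \ref{lem:criterion}.

\begin{mainthm}\label{thm:B}
There is a unique way of defining, for all $Y$, a $\sC$-linear integral on the integrable elements of $\cE(Y)$ such that the following hold.
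\begin{enumerate}
\item On step functions it is the integral of Theorem \ref{thm:A}. On $h\psi$, for an integrable step function $h$ on $K$, it is the internal Haar integral.
\item Split the variables in any way as $Y=Y_1\times Y_2$, and let $f$ be integrable. There is $f'\in\cE(Y_1)$ such that, for $y_1$ outside a null set, $f(y_1,\cdot)$ is integrable with integral $f'(y_1)$. Every such $f'$ is integrable, and $\int f'=\int f$.
\end{enumerate}
This integral is positive, satisfies $|\int f|\leqslant\int H$ for every step function $H\geqslant|f|$, and obeys the change of variables formula. In a trivial realization, integrability and the integral are those of Lebesgue.
\end{mainthm}

The choice of a realization can then be eliminated.

\begin{mainthm}\label{thm:C}
For $f\in\Cexp(Y)$, the function $f_K$ depends only on $f$ and the realization. Call $f$ \emph{integrable} if $f_K$ is integrable in every realization. In that case there is a unique element $\int f\in R$ such that $\ev(\int f)=\int f_K$ in every realization. For $K_0=F$, these are Lebesgue integrability and the usual integral.
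\end{mainthm}

We can now state the extension of Theorem \ref{thm:CCL}.

\begin{mainthm}\label{thm:D}
Let $K_0$ be any $P$-minimal field, let $X\subseteq S\times Y$ be definable, and let $f\in\Cexp(X)$. There are $e,g\in\Cexp(S)$ and a function $f^\flat\in\Cexp(X)$ in normal form such that, for all $s\in S$,
\[
f_s\text{ is integrable}\iff e(s)=0\iff f_s=f^\flat_s,
\]
and $g(s)=\int_{X_s}f_s$ whenever these conditions hold. The same is true of $f_K,e_K,g_K,f^\flat_K$ in every realization.
\end{mainthm}

\begin{corollary}
Over every $P$-minimal field, if $f\in\Cexp(X)$ and all $f_s$ are integrable, then $f$ has a normal form and $s\mapsto\int f_s$ lies in $\Cexp(S)$. In particular, Conjecture 1.14 of \cite{CCL} holds, in any number of variables.
\end{corollary}

\begin{proof}
Theorem \ref{thm:D} gives $f=f^\flat$. The measurability of the character sums, which \cite{CCL} includes in the definition of normal form, follows from Lemmas \ref{lem:locconst} and \ref{lem:form}.
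\end{proof}

For $K_0=F$, the stability assertion alone can also be deduced from Theorem \ref{thm:CCL}: integrate first over the level sets of the $\Z$-valued data of $f$ and of the valuations of the coordinates. The substance of this paper is the passage to general fields, together with the structure theorem that makes it possible, Proposition \ref{prop:slicing}. That proposition cuts a definable set into slices, indexed by $\Gamma^d$, on which the integral of $f$ is the volume times an average of finitely many values of $f$.

Integration over valued fields that are not locally compact is the subject of motivic integration \cite{CLexp,CLmixed,HK,SV}. Those theories work under other tameness axioms, and use cell decompositions with centers and forms of the Jacobian property. Kaiser \cite{Ka} transfers real integration formulas to certain non-archimedean real closed fields; in our setting only integrals in one field variable can be transferred. The formulation of Theorem \ref{thm:D} by loci and interpolation is modelled on \cite{CGH}.

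Section \ref{sec:prelim} collects the facts we use about $P$-minimality, and Theorem \ref{thm:A} is proved in Section \ref{sec:step}. Section \ref{sec:phases} contains the structure theorem, from which we deduce Theorem \ref{thm:B} in Section \ref{sec:integral}. Sections \ref{sec:closed} and \ref{sec:descent} prove Theorems \ref{thm:C} and \ref{thm:D} and give two applications.

\section{Preliminaries on $P$-minimal structures}\label{sec:prelim}

Until the end of Section \ref{sec:closed} we work in a realization $K$. Definable sets are identified with their sets of $K$-points, and $\cC(X)$ and $\Cexp(X)$ are read as algebras of $\sC$-valued functions. ``Definable'' means definable over $K_0$. Since $K$ is a realization of itself, every result may also be applied with $K_0=K$; this is understood when we deal with arbitrary step functions. Compactness arguments take place in a monster model $\U\succeq K$.

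\begin{theorem}\label{thm:relative}
In a $P$-minimal field $K$, the following hold, with parameters allowed.
\begin{enumerate}
\item \textup{(Cluckers \cite[Theorem 6]{Cl03})} Every definable subset of $\Gamma^d$ is a Presburger set.
\item \textup{(Darni\`ere--Halupczok \cite[Theorem 4.1]{DH}, Cubides Kovacsics--Delon \cite[Theorem (C)]{CD})} Every definable subset of $K\times\Gamma^d$ is definable in the pure valued field.
\end{enumerate}
\end{theorem}

Order $\Gamma$ by absolute value, putting $-\gamma$ before $\gamma$ for $\gamma>0$, and order $\Gamma^d$ lexicographically. By (1), every non-empty definable subset of $\Gamma^d$ has a minimum for this order, which we call its \emph{first} element.

\begin{lemma}\label{lem:balls}
Let $\alpha\colon S\times K\to\Gamma^d$ be definable. There is $N\in\N$ such that, for all $s\in S$ and $r\in\Gamma$, the map $\alpha_s$ is locally constant outside at most $N$ points, is non-constant on at most $N$ balls of radius $r$, and has at most $N$ maximal balls of constancy of radius $r$.
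\end{lemma}

\begin{proof}
Fix $s\in S(\U)$. By Theorem \ref{thm:relative}(2) and semi-algebraic cell decomposition \cite{De86}, there are a finite set $D$ and $m\in\N$ such that $\alpha_s$ is constant on $B_r(x)$ whenever $B_{r-m}(x)$ misses $D$. So $N=q^{m+1}|D|$ works for this $s$, and compactness gives a uniform bound.
\end{proof}

\begin{lemma}\label{lem:embedded}
For every definable $\alpha\colon S\times\Gamma^d\to\Gamma^k$, there are a definable $\sigma\colon S\to\Gamma^{d'}$ and a Presburger map $\alpha'$ without parameters such that $\alpha(s,\gamma)=\alpha'(\sigma(s),\gamma)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:relative}(1) and compactness, the maps $\alpha_s$ lie in finitely many Presburger families of maps. Merge these into one family $\alpha'$, and let $\sigma(s)$ be the first parameter that gives $\alpha_s$.
\end{proof}

We use the dimension theory of \cite{HM,CDL}. Dimension is definable in families, invariant under definable bijections and additive in fibrations, and the dimension of a finite union is the maximum of the dimensions. A definable subset of $K^n$ has dimension $n$ exactly when it has interior. By Johnson \cite[Theorem 1.1]{Jo}, a definable map from an open subset of $K^n$ to $K^m$ is differentiable outside a definable set of dimension $<n$.

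\begin{lemma}\label{lem:locconst}
Let $\Lambda\subseteq K$ be a definable open subgroup. A definable map from $K^n$ to $\Gamma$ or to $K/\Lambda$ is locally constant outside a definable set of dimension $<n$.
\end{lemma}

\begin{proof}
View the value at $x$ as an open set $V_x\subseteq K$, so that different values are disjoint. If the lemma fails, there is a box $B$ on which the map is nowhere locally constant. The set $\{(x,b)\in B\times K\mid b\in V_x\}$ has dimension $n+1$. But its fibers over $b$ have empty interior, so its dimension is at most $n$.
\end{proof}

\section{Integration of step functions}\label{sec:step}

We use the convention $0\cdot\infty=0$. Step functions are closed under sums, products and absolute values. By Theorem \ref{thm:relative}(2), a step function on $K\times\Gamma^d$ is internal and internally measurable. By Lemma \ref{lem:embedded}, a step function on $S\times\Gamma^d$ has the form $w(\sigma(s),\gamma)$ with $w$ internal. If it is non-negative, its sum over $\gamma$ is therefore a step function on $S$, and so is its lower limit as $\gamma\to\infty$ when $d=1$.

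\begin{lemma}\label{lem:onevar}
If $h\geqslant0$ is a step function on $S\times K$, then $s\mapsto\int_Kh_s$ is a step function.
\end{lemma}

\begin{proof}
Write $h=w\circ\alpha$. Include $\ord x$ among the coordinates of $\alpha$, with the value $0$ at $x=0$. For each $s$, the maximal balls of constancy of $\alpha_s$ then cover all but finitely many points. Let $k(s,\gamma,r)$ be the number of those that have radius $r$ and on which $\alpha_s=\gamma$. It is bounded by Lemma \ref{lem:balls}, hence definable. Internal countable additivity gives $\int h_s=\sum_{\gamma,r}w(\gamma)k(s,\gamma,r)q^{-r}$.
\end{proof}

Each ordering of the variables of $Y$ thus defines an iterated integral $I$ on non-negative step functions, and $I$ takes step functions on $S\times Y$ to step functions on $S$. It is additive, monotone and translation invariant. For a step function $u\geqslant0$ on $Y\times\Gamma^d$, with $d=1$ in the second formula, we have
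\[
I\Big(\sum_\gamma u(\cdot,\gamma)\Big)=\sum_\gamma I(u(\cdot,\gamma)),\qquad
I\Big(\liminf_{\gamma\to\infty}u(\cdot,\gamma)\Big)\leqslant\liminf_{\gamma\to\infty}I(u(\cdot,\gamma)).
\]
Indeed, these can be checked one variable of $Y$ at a time. With the other variables fixed everything is internal, so the theorems of Tonelli and Fatou transfer. In particular,
\begin{equation}\label{eq:levels}
I(w\circ\alpha)=\sum_\gamma w(\gamma)\,I(\one_{\alpha=\gamma}).
\end{equation}
A definable subset of $K^n$ of dimension $<n$ has finite fibers outside a subset of $K^{n-1}$ of dimension $<n-1$. By induction, $I$ vanishes on functions supported on such a set. On semi-algebraic sets, $I$ is the internal Haar measure.

The next lemma compares $I$ with another measure. As in classical proofs of the uniqueness of Haar measure, we average over translations. The point is that only $q^n$ translations are needed at a time.

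\begin{lemma}\label{lem:compare}
Let $Y=K^n$, and let $\nu$ assign an element of ${}^*[0,\infty]$ to each box. Suppose that $(z,\gamma)\mapsto\nu(B_\gamma(z))$ is a step function, and that the value of $\nu$ on a box of radius $\gamma$ is the sum of its values on the $q^n$ subboxes of radius $\gamma+1$. Let $h\geqslant0$ be a step function with
\[
h(z)\leqslant\liminf_{\gamma\to\infty}q^{n\gamma}\nu(B_\gamma(z))
\]
outside a definable set of dimension $<n$. Then $I(h\one_B)\leqslant\nu(B)$ for every box $B$.
\end{lemma}

\begin{proof}
Let $\delta$ be the radius of $B$. For $\gamma\geqslant\delta$ put $u(z,\gamma)=q^{n\gamma}\nu(B_\gamma(z))\one_B(z)$ and $E(\gamma)=I(u(\cdot,\gamma))$. Then $E(\delta)=\nu(B)$. If $a$ runs over representatives of $B_\gamma(0)/B_{\gamma+1}(0)$, then
\[
u(z,\gamma)=q^{-n}\sum_au(z+a,\gamma+1).
\]
Translation invariance gives $E(\gamma)=E(\gamma+1)$. The function $E$ is a step function on $\Gamma_{\geqslant\delta}$, hence internal, so it is constant by internal induction. Fatou's inequality now gives the result.
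\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $I$ and $I'$ come from two orderings. In \eqref{eq:levels} we may include in $\alpha$ all $\Gamma$-coordinates and the valuations of all $K$-coordinates. So it is enough to compare $I$ and $I'$ on $\one_X$, where $X\subseteq K^n$ is bounded and definable. Apply Lemma \ref{lem:compare} to $\nu(B)=I'(\one_{X\cap B})$ and $h=\one_X$. Its hypothesis holds except at the non-interior points of $X$, which form a set of dimension $<n$. Hence $I(\one_X)\leqslant I'(\one_X)$, and equality follows by symmetry.

Now let $\phi\colon U\to V$ be a definable bijection. For $z\in U$ outside a set of dimension $<n$, the points $z$ and $\phi(z)$ are interior to $U$ and $V$, and $\phi$ and $\phi^{-1}$ are differentiable there, with mutually inverse derivatives. For such $z$ and all large $\gamma$,
\[
\phi(B_\gamma(z))=\phi(z)+D\phi(z)B_\gamma(0).
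\]
One inclusion comes from the differentiability of $\phi$, and the other from that of $\phi^{-1}$. The right side is semi-algebraic, of measure $|\det D\phi(z)|q^{-n\gamma}$. For bounded definable $X\subseteq U$, Lemma \ref{lem:compare} applied to $\nu(B)=\mu(\phi(X\cap B))$ therefore gives $\int_X|\det D\phi|\leqslant\mu(\phi(X))$. Summing over level sets as before, we obtain
\[
\int_U(h\circ\phi)|\det D\phi|\leqslant\int_Vh.
\]
The same inequality for $\phi^{-1}$ and the step function $(h\circ\phi)|\det D\phi|$ is the reverse one.
\end{proof}

The integral extends linearly to step functions $h$ with $\int|h|<\infty$. By \eqref{eq:levels}, every step function supported on a null set has integral zero.

\section{Auxiliary results on phases}\label{sec:phases}

\subsection{The form of the elements of $\Cexp(X)$}
We first replace multi-balls by single-valued maps.

\begin{definition}
A subgroup $\Lambda\subseteq K$ is \emph{admissible} if it contains $\cM$ and $\Lambda/\cM$ is a finite subgroup of $\ker\psi_0$. A \emph{phase} on $X$ is a definable map $\theta\colon X\to K/\Lambda$ with $\Lambda$ admissible.
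\end{definition}

Admissible subgroups are definable, bounded and closed under finite sums. Enlarging $\Lambda$ does not change $\psi(\theta)$. So finitely many phases may be assumed to have the same $\Lambda$, and can then be added and subtracted. Fix $t_0\in\cO\cap K_0$ with $\psi(t_0)\neq1$. It has order $p$ in every $K/\Lambda$.

The next proof uses angular components in the manner of Denef's argument for choice from finite sets \cite[Lemma 7.1]{De84}. The maps $\ac_m\colon K^\times\to(\cO/\cM^m)^\times$ are definable by \cite[Lemma 1.3]{ClLe}.

\begin{lemma}\label{lem:conjugates}
Let $G$ be a group of automorphisms of $\U$ fixing $K_0$ pointwise, and let $\Lambda$ be admissible. Every finite $G$-orbit in $\U/\Lambda$ is a coset of a finite subgroup.
\end{lemma}

\begin{proof}
Suppose that $\beta=b+\Lambda$ has a finite orbit, and let $\sigma\in G$. Choose $k\geqslant1$ with $\sigma^k\beta=\beta$, and put $a=\sigma b-b$. Both $\sum_{j<k}\sigma^ja=\sigma^kb-b$ and $\sigma^ka-a$ lie in $\Lambda$.

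Suppose that $\ord a$ is smaller than every integer. Then $\sigma^k$ fixes $\ord a$, and so does $\sigma$, because it preserves the order. It also fixes every $\ac_m(a)$. Hence $\sigma^ja\in a(1+\cM^m)$ for all $j$ and $m$. Taking $m>\ord k$, we find that $\sum_{j<k}\sigma^ja$ has valuation $\ord k+\ord a$. This is impossible for an element of $\Lambda$.

So $\sigma\beta-\beta$ is torsion. Torsion elements have representatives in $K_0$ and are fixed by $G$. Therefore $\sigma\mapsto\sigma\beta-\beta$ is a homomorphism, and the orbit is a coset of its image.
\end{proof}

\begin{lemma}\label{lem:form}
$\Cexp(X)$ consists of the finite sums $\sum_ih_i\psi(\theta_i)$, with $h_i\in\cC(X)$ and $\theta_i$ phases. The same holds for $\cE(X)$, with step functions $h_i$ and $K$-definable phases.
\end{lemma}

\begin{proof}
These sums form an algebra. A phase $\theta$ is a multi-ball $A$, because $\cO\not\subseteq\Lambda$, and $\psi(A)=[\Lambda:\cM]\psi(\theta)$. Conversely, let $A$ be a multi-ball and $x\in X(\U)$. By Lemma \ref{lem:conjugates}, the orbits over $K_0x$ in the finite set $A_x/\cM$ are cosets of finite subgroups $H_j\subseteq T$. Each orbit is definable over $K_0x$. So on some definable set containing $x$, the fibers of $A$ are disjoint unions of definably varying cosets of the $H_j$. The sum of $\psi$ over such a coset is zero if $H_j\not\subseteq\ker\psi_0$, and is $|H_j|\psi(\theta_j)$ for a phase $\theta_j$ otherwise. By compactness, finitely many such definable sets cover $X$.
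\end{proof}

The following is a version of \cite[Theorem 3.5 and Proposition 3.11]{CCL}.

\begin{lemma}\label{lem:gammaphase}
Let $\theta$ be a phase on $X\subseteq S\times\Gamma^d$. There is a finite definable partition of $X$ such that, on each piece, $\theta(s,\gamma)$ is a phase in $s$ alone.
\end{lemma}

\begin{proof}
Let $U_s=\bigcup_\gamma\theta(s,\gamma)\subseteq K$. Send $b\in U_s$ to $(1,\gamma)$, where $\gamma$ is the first tuple with $b\in\theta(s,\gamma)$, and send the rest of $K$ to $0$. Choose $c$ with $\Lambda\subsetneq B_{-c}(0)$. This map is non-constant on every ball of radius $-c$ that meets $U_s$. By Lemma \ref{lem:balls}, $\theta(s,\cdot)$ takes boundedly many values. List them in the order of their first occurrence, and partition $X$ by the position of $\theta(s,\gamma)$ in the list.
\end{proof}

\subsection{Slicing a definable set}
A measure is \emph{$(\theta,t)$-balanced} if it gives the same mass to $\theta^{-1}(\beta)$ and $\theta^{-1}(\beta+t)$ for every $\beta\in K/\Lambda$. This property is preserved when $\Lambda$ is enlarged. Given $P\subseteq S\times Y$ and $\alpha\colon P\to\Gamma^d$, the \emph{slices} of $P$ are the non-empty sets among
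\[
W_{s,\gamma}=\{y\in P_s\mid\alpha(s,y)=\gamma\}.
\]

\begin{proposition}\label{prop:slicing}
Let $X\subseteq S\times Y$ and $\alpha_0\colon X\to\Gamma^{d_0}$ be definable, and let $\theta_1,\dots,\theta_M\colon X\to K/\Lambda$ be phases. After enlarging $\Lambda$, there is a finite definable partition of $X$ with the following property. For each piece $P$ there are a definable map $\alpha\colon P\to\Gamma^d$ having $\alpha_0$ among its coordinates, a set $J\subseteq\{1,\dots,M\}$, and elements $t_l\in T\setminus\ker\psi_0$ for $l\in J$, such that:
\begin{enumerate}
\item[(i)] there are an integer $k\geqslant0$ and an integral linear form $\ell$ such that every slice $W_{s,\gamma}$ has measure $kq^{-\ell(\gamma)}$;
\item[(ii)] for $l\notin J$, the phase $\theta_l$ depends only on $s$ on $P$;
\item[(iii)] for $l\in J$, the restriction of $\mu$ to every slice is $(\theta_l,t_l)$-balanced;
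\item[(iv)] every slice carries a finitely supported probability measure $\omega$, with rational weights, that is $(\theta_l,t_l)$-balanced for all $l\in J$.
\end{enumerate}
The data $\Lambda,P,\alpha,J,t_l,k,\ell$ can be chosen independently of the realization.
\end{proposition}

\begin{proof}
It is enough to obtain, instead of (ii), that $\theta_l$ is constant on each slice for $l\notin J$. Then $\theta_l$ is a phase in $(s,\gamma)$, and Lemma \ref{lem:gammaphase} gives (ii) after a partition that cuts no slice. All the data will be chosen using only the theory of $K_0$ and $\psi_0$, which accounts for the last assertion.

In Steps 1--3 we assume $Y=K$. We extend the data by zero to $S\times K$ and include $\one_X$ in $\alpha_0$.

\medskip\noindent\textbf{Step 1: Leaves.}
Apply Lemma \ref{lem:balls} to indicator functions to find $N$ with the following two properties, for all $l$ and $s$.
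\begin{enumerate}
\item[(a)] Each fiber of $\theta_l(s,\cdot)$ has at most $N$ maximal balls of any given radius.
\item[(b)] For each ball $B$, the set $\bigcup_{x\in B}\theta_l(s,x)$ meets at most $N$ cosets of $\cO$ without containing them.
\end{enumerate}
Choose $m\in\N$ with $q^m>qN^2$. We suppress $s$ from the notation.

Suppose that $x\neq0$ and all $\theta_l$ are locally constant at $x$. Let $\rho_l(x)$ be the least $\rho>\ord x$ such that $\theta_l$ is constant on $B_\rho(x)$, and put
\[
\xi_l(x)=\big\{(\rho_l(x)-\ord a,\ \ac_ma)\bigm|\rho_l(x)-m\leqslant\ord a<\rho_l(x),\ \ \theta_l(x+a)=\theta_l(x)+t_0\big\}.
\]
This is a subset of a fixed finite set, so we can code it by an integer. Put $\alpha_1=(\alpha_0,1,(\rho_l)_l,(\xi_l)_l)$ at such points, and $\alpha_1=(\alpha_0,0,\dots,0)$ at the remaining points. There are finitely many of the latter, by Lemma \ref{lem:locconst}.

Call $x$ \emph{regular} if $\alpha_1$ is locally constant at $x$. For regular $x$, let $B_{r_0}(x)$ be the maximal ball around $x$ on which $\alpha_1$ is constant; it does not contain $0$. Let $r\geqslant r_0$ be least such that no $\rho_l(x)$ lies strictly between $r$ and $r+m$. Then $r\leqslant r_0+Mm$, and $r$ is constant on $B_{r_0}(x)$. We call $B_r(x)$ the \emph{leaf} of $x$, and put $\alpha=(\alpha_1,r_0,r)$ and $J_1=\{l\mid\rho_l(x)>r\}$. If $x$ is not regular, its leaf is $\{x\}$, and we put $\alpha=\alpha_0$ and $J_1=\emptyset$.

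Partition $X$ according to regularity and $J_1$, and let $Q$ be one of the parts. By Lemma \ref{lem:balls}, each slice of $Q$ is a union of boundedly many leaves. These all have the same measure, which is $q^{-r}$ or $0$. For $l\notin J_1$, the phase $\theta_l$ is constant on each leaf.

\medskip\noindent\textbf{Step 2: Translations of a leaf.}
Let $B$ be a leaf of radius $r$ and let $l\in J_1$. We claim that there is $a_l$ with $\ord a_l\geqslant r$ and
\begin{equation}\label{eq:translation}
\theta_l(z+a_l)=\theta_l(z)+t_0\qquad\text{for all }z\in B.
\end{equation}
The function $\rho_l$ has a constant value $\rho\geqslant r+m$ on $B$. Since $\rho-1\geqslant r>\ord z$ for $z\in B$, each ball of radius $\rho$ in $B$ is a maximal ball of a fiber of $\theta_l$. Take a ball $B'\subseteq B$ of radius $\rho-m$. By (a), $\theta_l$ takes at least $q^m/N>qN$ values on $B'$. The union of these values meets more than $N$ cosets of $\cO$, so it contains one by (b). Hence there are $x,x+a_l\in B'$ with $\theta_l(x+a_l)=\theta_l(x)+t_0$. As $t_0\notin\Lambda$, we have $\rho-m\leqslant\ord a_l<\rho$.

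Let $z\in B$. Since $\xi_l(z)=\xi_l(x)$, there is an element $a$ with the same valuation and the same $\ac_m$ as $a_l$ such that $\theta_l(z+a)=\theta_l(z)+t_0$. The points $z+a$ and $z+a_l$ lie in one ball of radius $\rho$ in $B$, so $\theta_l$ has the same value at both. This proves \eqref{eq:translation}.

By \eqref{eq:translation}, the restriction of $\mu$ to $B$ is $(\theta_l,t_0)$-balanced. Now choose a point $x_B$ in each leaf $B$, and let $\omega_B$ be the distribution of
\[
x_B+\sum_{l\in J_1}n_la_l,
\]
where the $n_l$ are independent and uniform in $\{0,\dots,p-1\}$. When only $n_l$ varies, $\theta_l$ runs once through a coset of the group generated by $t_0$. So $\omega_B$ is $(\theta_l,t_0)$-balanced for every $l\in J_1$.

\medskip\noindent\textbf{Step 3: Grouping the leaves.}
Call a definable union of leaves $P\subseteq Q$ \emph{good} if there are $k\in\N$ and finite subgroups $H_l\subseteq K/\Lambda$, for $l\notin J_1$, such that every slice of $P$ consists of exactly $k$ leaves, and the values of $\theta_l$ on these leaves run through a coset of $H_l$, each equally often.

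Every point $(s,x)\in Q(\U)$ lies in a good set. To see this, put $\gamma=\alpha(s,x)$. The leaf of $x$ has finitely many conjugates over $K_0s\gamma$, so their union is defined by a formula $\varphi(s,\gamma,\cdot)$ over $K_0$. The automorphisms fixing $K_0s\gamma$ permute these leaves transitively. Thus the values of $\theta_l$ on them run equally often through one orbit, which is a coset by Lemma \ref{lem:conjugates}. This determines $k$ and the $H_l$. Consider the pairs $(s',\gamma')$ for which $\varphi(s',\gamma',\cdot)$ defines a union of $k$ leaves in the corresponding slice of $Q$, with the required distribution of values. This is a first-order condition, and the sets so defined are the slices of a good set containing $(s,x)$.

By compactness, $Q$ is covered by good sets $P_1,\dots,P_u$. For each $(s,\gamma)$, keep only the slice of the first $P_i$ that has a slice at $(s,\gamma)$. This gives disjoint good sets, which together remove at least one leaf from every slice of $Q$. By induction on the maximal number of leaves in a slice, $Q$ has a finite partition into good sets.

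Let $P$ be one of them. Property (i) is clear. If $l\notin J_1$ and $\psi$ is trivial on $H_l$, enlarge $\Lambda$ by $H_l$; then $\theta_l$ is constant on slices. Let $J$ consist of all other indices. Put $t_l=t_0$ for $l\in J_1$. For $l\in J\setminus J_1$, let $t_l$ represent an element of $H_l$ with $\psi(t_l)\neq1$. On a slice, let $\omega$ be the average of the $\omega_B$. Both $\mu$ and $\omega$ are balanced for $l\in J_1$ by Step 2. They are balanced for $l\in J\setminus J_1$ because they give all leaves of the slice the same mass. This settles the case $Y=K$.

\medskip\noindent\textbf{Step 4: Several variables.}
We use induction on the number of $K$-variables. If $Y$ is a power of $\Gamma$, take $\alpha=(\alpha_0,y)$ and $J=\emptyset$, so that the slices are points.

Let $Y=Y'\times K$. Apply the one-variable case with parameter set $S\times Y'$, and fix a piece $P$ with data $\alpha$ and $J$. The $\theta_l$ with $l\notin J$ induce phases on
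\[
X'=\{(s,\gamma,y')\mid W_{(s,y'),\gamma}\neq\emptyset\}\subseteq(S\times\Gamma^d)\times Y'.
\]
Apply the induction hypothesis to these phases, with parameter set $S\times\Gamma^d$. Each resulting piece $P'$, with data $\alpha'$ and $J'$, gives the piece
\[
\{(s,y',x)\in P\mid(s,\alpha(s,y',x),y')\in P'\},
\]
with the map $(\alpha,\alpha'(s,\alpha,y'))$ and the index set $J\cup J'$.

A slice of this piece is fibered over a slice $W'$ of $P'$. Its fibers are the slices $W_{(s,y'),\gamma}$ of $P$, and their measure does not depend on $y'$. This gives (i). It also gives (iii): for $l\in J$ use the balance of each fiber, and for $l\in J'$ use that of $W'$. For (iv), choose $y'$ according to the measure $\omega$ of $W'$, then $x$ according to the measure $\omega$ of the fiber, and argue in the same way.
\end{proof}

Since $\psi(t_l)\neq1$, property (iv) implies
\begin{equation}\label{eq:omega}
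\int\psi(\theta_l)\,d\omega=0\qquad(l\in J).
\end{equation}
For fixed rational weights, (iv) is a first-order condition on the points of the support. So if $(s,\gamma)$ is a $K_0$-point, then $\omega$ can be taken to be supported on $K_0$-points.

\section{Construction of the integral}\label{sec:integral}

\subsection{Sums of integrable terms}
Let $h$ be an integrable step function on $Y$ and let $\theta\colon Y\to K/\Lambda$ be a phase. Put
\[
\nu_{h,\theta}(b)=\frac1{\mu(\Lambda)}\int_{\{y\,\mid\,b\in\theta(y)\}}h,\qquad
\langle h,\theta\rangle=\int_K\nu_{h,\theta}(b)\psi(b)\,|db|.
\]
By Theorem \ref{thm:A}, $\nu_{h,\theta}$ is a step function on $K$ with $\int|\nu_{h,\theta}|\leqslant\int|h|$. It is therefore internal, and the second integral exists in the internal sense. Enlarging $\Lambda$ averages $\nu_{h,\theta}$ over translations that preserve $\psi$, so it does not change $\langle h,\theta\rangle$.

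Pushing forward along the phase is the device used in the proof of \cite[Theorem B]{CCL}. In a trivial realization, $\langle h,\theta\rangle$ is the Lebesgue integral of $h\psi(\theta)$. In general we take it as a definition, and must show that it respects linear relations between functions.

Let $P$ be a piece in Proposition \ref{prop:slicing}, let $s\in S$, and let $h=w\circ\alpha_s$ be an integrable step function on $P_s$. If $l\in J$, then $\nu_{h,\theta_l}$ is invariant under translation by $t_l$, by (iii) and \eqref{eq:levels}. Together with (ii), this gives
\begin{equation}\label{eq:pairing}
\langle h,\theta_l\rangle=\begin{cases}0&\text{if }l\in J,\\ \psi(\theta_l(s))\int h&\text{if }l\notin J.\end{cases}
\end{equation}

Let $\cN(Y)$ be the space of finite sums $f=\sum_ih_i\psi(\theta_i)$ in which all $h_i$ are integrable step functions.

\begin{lemma}\label{lem:welldefined}
The formula $\int f=\sum_i\langle h_i,\theta_i\rangle$ defines a positive linear form on $\cN(Y)$. It satisfies $|\int f|\leqslant\int H$ for every step function $H\geqslant|f|$.
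\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:slicing} to the $\theta_i$, with $S$ a point and with a map $\alpha_0$ through which $H$ and all $h_i$ factor. Define $f^\circ$ on each piece as $\sum_{i\notin J}h_i\psi(\theta_i)$. This is an integrable step function, and $\sum_i\langle h_i,\theta_i\rangle=\int f^\circ$ by \eqref{eq:pairing}. By \eqref{eq:omega}, the value of $f^\circ$ on a slice is $\int f\,d\omega$, a convex combination of values of $f$ on that slice. So $f=0$ implies $f^\circ=0$, which shows that the form is well defined. Likewise $f\geqslant0$ implies $f^\circ\geqslant0$, and $|f|\leqslant H$ implies $|f^\circ|\leqslant H$.
\end{proof}

\subsection{A criterion for integrability}\label{ssec:orthogonal}
Consider a function
\[
f=\sum_{i=0}^N(w_i\circ\alpha_0)\,\psi(\theta_i)
\]
on $X\subseteq S\times Y$, where $\alpha_0$ is definable and the $w_i$ are internal. After adding a zero term, we may assume $\theta_0=0$. Apply Proposition \ref{prop:slicing} to $\alpha_0$ and to all differences $\theta_i-\theta_j$.

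On a non-empty piece $P$, write $i\sim j$ if $\theta_i-\theta_j$ falls under (ii). By \eqref{eq:omega}, this holds exactly when $\psi(\theta_i-\theta_j)$ is constant on the slices, so $\sim$ is an equivalence relation. Choose a set $\Delta_P$ of representatives that contains $0$. For $i\sim j\in\Delta_P$, write $\psi(\theta_i-\theta_j)=z_i(s)$ on $P$, where $z_i$ is $\psi$ of a phase on $S$. View the $w_i$ as functions of $\gamma\in\Gamma^d$. Then, on $P$,
\begin{equation}\label{eq:orthogonal}
f=\sum_{j\in\Delta_P}c_j(s,\alpha)\,\psi(\theta_j),\qquad c_j(s,\gamma)=\sum_{i\sim j}z_i(s)w_i(\gamma).
\end{equation}
By \eqref{eq:omega}, on every slice $W_{s,\gamma}$ we have
\begin{equation}\label{eq:coefficient}
c_j(s,\gamma)=\int f_s\,\psi(-\theta_j)\,d\omega.
\end{equation}
Below, $\|\gamma\|$ is the sum of the absolute values of the coordinates of $\gamma$.

\begin{lemma}\label{lem:criterion}
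For each $s\in S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f_s\in\cN(Y)$.
\item[(b)] $f_s$ is integrable.
\item[(c)] The numbers $|\int f_su|$ have a common bound in ${}^*\mathbb R$, as $u$ runs over the elements of $\cE(Y)$ with $|u|\leqslant1$ and $f_su\in\cN(Y)$.
\item[(d)] $\sum_\gamma\mu(W_{s,\gamma})|c_j(s,\gamma)|<\infty$ for all $P$ and all $j\in\Delta_P$.
\end{enumerate}
When they hold, $\int f_s=\sum_P\sum_\gamma\mu(W_{s,\gamma})c_0(s,\gamma)$. In a trivial realization, they are equivalent to Lebesgue integrability.
\end{lemma}

\begin{proof}
The triangle inequality gives (a)$\Rightarrow$(b), and Lemma \ref{lem:welldefined} gives (b)$\Rightarrow$(c).

Assume (c), and fix $P$, $j$ and $\delta\in\Gamma$. Put $\varepsilon(\gamma)=|c_j(s,\gamma)|/c_j(s,\gamma)$ if $\|\gamma\|\leqslant\delta$ and $c_j(s,\gamma)\neq0$, and $\varepsilon(\gamma)=0$ otherwise. Let $u=\one_{P_s}(\varepsilon\circ\alpha_s)\psi(-\theta_j)$. Slices have finite measure and $\varepsilon$ has internally finite support, so $f_su\in\cN(Y)$. By \eqref{eq:pairing},
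\[
\int f_su=\sum_{\|\gamma\|\leqslant\delta}\mu(W_{s,\gamma})|c_j(s,\gamma)|.
\]
Since $\delta$ is arbitrary, (d) follows.

If (d) holds, then the coefficients in \eqref{eq:orthogonal} are integrable by \eqref{eq:levels}. This gives (a), and \eqref{eq:pairing} gives the value of the integral. Finally, in a trivial realization, Lebesgue integrability follows from (a) and implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:form} and \ref{lem:criterion}, the integrable elements of $\cE(Y)$ are exactly those of $\cN(Y)$. We use the integral of Lemma \ref{lem:welldefined}. Property (1) follows from the definition, with the phases $0$ and $b\mapsto b+\cM$. By Theorem \ref{thm:A}, a change of variables does not alter $\nu_{h,\theta}$, so the change of variables formula holds. It remains to prove (2) and uniqueness.

An element of $\cE(Y_1)$ that is supported on a null set $Z$ can be written with coefficients supported on $Z$. So it is integrable, with integral zero, and it suffices to find one suitable $f'$ in (2). By linearity, let $f=h\psi(\theta)$ with $h$ integrable. The set of $y_1$ with $\int|h(y_1,\cdot)|=\infty$ is null by Theorem \ref{thm:A}, and we replace $h$ by zero above it. Apply Proposition \ref{prop:slicing} with $S=Y_1$ and with a map $\alpha_0$ through which $h$ factors. We may assume that $h$ is supported on one piece.

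If $\theta$ is balanced on that piece, say by $t$, then each $\nu_{h(y_1,\cdot),\theta(y_1,\cdot)}$ is $t$-invariant. Their integral over $y_1$ is $\nu_{h,\theta}$, which is therefore $t$-invariant too. So all inner integrals and $\int f$ vanish, and $f'=0$ works. Otherwise $\theta=\theta'(y_1)$ on the piece. Put $h'(y_1)=\int h(y_1,\cdot)$ and $f'=h'\psi(\theta')$. Then $f'$ gives the inner integrals, and $\nu_{h,\theta}=\nu_{h',\theta'}$ by Theorem \ref{thm:A}.

For uniqueness, take any integral satisfying (1) and (2), and apply it to
\[
(y,b)\longmapsto\mu(\Lambda)^{-1}h(y)\,\one_{b\in\theta(y)}\,\psi(b).
\]
Integrating first over $b$ gives $\int h\psi(\theta)$. Integrating first over $y$ gives $\langle h,\theta\rangle$.
\end{proof}

\section{Closedness under integration}\label{sec:closed}

A function on $\Z^m$ is \emph{Presburger constructible} if it lies in the $\Q$-algebra generated by the functions $\alpha$ and $q^\alpha$, for Presburger maps $\alpha\colon\Z^m\to\Z$. Such a function on $\Z^{d'}\times\Z^d$ is \emph{summable} if it is absolutely summable over $\Z^d$ for each $\sigma\in\Z^{d'}$. Its sum is then Presburger constructible \cite[Theorem 2.1.6]{CGH}. The next lemma is what the proof of the interpolation theorem \cite[Theorem 2.1.5]{CGH} gives for several functions at once.

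\begin{lemma}\label{lem:presburger}
Let $H_0,\dots,H_N$ be Presburger constructible on $\Z^{d'}\times\Z^d$. There are summable Presburger constructible functions $H_i^\flat$ with the following property: for all $\sigma\in\Z^{d'}$ and $z_0,\dots,z_N\in\C$, if $\sum_iz_iH_i(\sigma,\cdot)$ is absolutely summable, then it equals $\sum_iz_iH_i^\flat(\sigma,\cdot)$.
\end{lemma}

\begin{proof}
We use parametric rectilinearization \cite[Theorem 3]{Cl03} as in \cite[Section 2.1]{CGH}. After a finite partition and Presburger bijections over $\Z^{d'}$, the fiber of the domain over $\sigma$ is $\Xi_\sigma\times\N^r$ with $\Xi_\sigma$ finite, and
\[
H_i(\sigma,\xi,\lambda)=\sum_{a,b}c_{iab}(\sigma,\xi)\,\lambda^aq^{b\cdot\lambda}.
\]
Here $(a,b)$ runs over a finite subset of $\N^r\times\Z^r$, and the $c_{iab}$ are Presburger constructible. Define $H_i^\flat$ by keeping only the terms in which all coordinates of $b$ are negative. A linear combination of the functions $\lambda^aq^{b\cdot\lambda}$ is absolutely summable over $\N^r$ if and only if all its non-zero terms are of this kind \cite[Lemma 2.1.8]{CGH}. Apply this for each $(\sigma,\xi)$, to real and imaginary parts.
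\end{proof}

By \L o\'s's theorem, the lemma remains true for $\sigma\in\Gamma^{d'}$ and $z_i\in\sC$.

\begin{proposition}\label{prop:closed}
Given an expression for $f\in\Cexp(X)$, where $X\subseteq S\times Y$, there are expressions $e$, $g$ and $f^\flat$ over $K_0$ for which the conclusion of Theorem \ref{thm:D} holds in every realization.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:form}, we can write $f$ as in Section \ref{ssec:orthogonal}, where each $w_i$ is a polynomial over $\Q$ in the coordinates of $\gamma$ and their exponentials to the base $q$. We take $f^\flat=\sum_ih_i^\flat\psi(\theta_i)$, $e=\sum_Pe_P$ and $g=\sum_Pg_P$, and define these functions piece by piece.

Let $v(\gamma)=kq^{-\ell(\gamma)}$ be the measure of the slices of $P$. If $k=0$, then every $P_s$ is null. In this case put $h_i^\flat=w_i\circ\alpha$ on $P$, and $e_P=g_P=0$.

Suppose $k>0$. By Lemma \ref{lem:embedded}, the indicator function of the condition $W_{s,\gamma}\neq\emptyset$ is $\chi(\sigma(s),\gamma)$, with $\sigma$ definable and $\chi$ the indicator function of a Presburger set. Put $H_i=\chi vw_i$, so that
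\[
\mu(W_{s,\gamma})\,c_j(s,\gamma)=\sum_{i\sim j}z_i(s)H_i(\sigma(s),\gamma).
\]
Take $H_i^\flat$ from Lemma \ref{lem:presburger}. We may replace $H_i^\flat$ by $\chi H_i^\flat$. On $P$ put
\[
h_i^\flat=H_i^\flat(\sigma(s),\alpha)/v(\alpha).
\]
This function is constructible, and $\int_{P_s}|h_i^\flat|=\sum_\gamma|H_i^\flat(\sigma(s),\gamma)|<\infty$ for all $s$. Thus $f^\flat$ is in normal form.

Choose a Presburger function $\eta$ with $|H_i-H_i^\flat|\leqslant q^{\eta-\|\gamma\|}$ for all $i$, and put
\begin{gather*}
D_j(s,\gamma)=\sum_{i\sim j}z_i(s)\,(H_i-H_i^\flat)(\sigma(s),\gamma),\\
e_P(s)=\sum_{j\in\Delta_P}\sum_\gamma q^{-2\eta(\sigma(s),\gamma)}|D_j(s,\gamma)|^2,\qquad
g_P(s)=\sum_{i\sim0}z_i(s)\sum_\gamma H_i^\flat(\sigma(s),\gamma).
\end{gather*}
Expanding the squares writes $e_P$ as a combination of the products $z_i\overline{z_{i'}}$. The coefficients are sums of summable Presburger constructible functions, evaluated at $\sigma(s)$. Hence $e_P\in\Cexp(S)$, and similarly $g_P\in\Cexp(S)$. Moreover, $e(s)=0$ if and only if all $D_j(s,\cdot)$ vanish, for all pieces with $k>0$.

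If $f_s$ is integrable, then all $D_j(s,\cdot)$ vanish, by Lemmas \ref{lem:criterion} and \ref{lem:presburger}. If they vanish, then $f_s=f_s^\flat$ by \eqref{eq:orthogonal}. If $f_s=f_s^\flat$, then $f_s$ is integrable. When these conditions hold, the formula in Lemma \ref{lem:criterion} gives $\int f_s=g(s)$. None of the choices made here or in Lemma \ref{lem:form} depends on the realization.
\end{proof}

\section{Independence of the realization}\label{sec:descent}

We return to $K_0$, whose value group we now denote by $\Gamma_0$. We use an elementary fact twice. Fix finitely many functions $\lambda^aq^{b\lambda}$ on $\Z$. There is $L$ such that any linear combination of them that vanishes at $L$ consecutive integers has all its coefficients zero. Indeed, these functions are linearly independent and satisfy a common linear recurrence with non-zero extreme coefficients.

\subsection{The proof of Theorems \ref{thm:C} and \ref{thm:D}}

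\begin{lemma}\label{lem:separate}
An element of $R$ that evaluates to zero in every realization is zero.
\end{lemma}

\begin{proof}
A non-zero $x\in R$ can be written as
\[
x=\sum_jQ_j([\delta],q^\delta)\,\psi(b_j).
\]
Here the $b_j\in K_0$ have distinct images in $(K_0/\cM)/T$, the elements $1,\delta_1,\dots,\delta_k\in\Gamma_0$ are linearly independent over $\Z$, and the $Q_j$ are non-zero complex polynomials, Laurent in the second group of variables.

We first find a realization in which $Q_1(\delta,q^\delta)\neq0$. Let $Z$ be a Presburger set without parameters that contains $\delta$. No non-trivial integral combination of the $\delta_i$ is an integer. So quantifier elimination gives $\delta+N\Z^k\subseteq Z$ for some $N\geqslant1$. By elementary equivalence, $Z(\Z)$ contains a grid $z+N\{0,\dots,L\}^k$ for every $L$. The fact above, applied one variable at a time, shows that $Q_1(z,q^z)\neq0$ for some $z\in Z(\Z)$.

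Now take a formula in the elementary diagram of the pure valued field $K_0$, and quantify existentially over all its parameters other than $\delta$. The result defines such a set $Z$. Hence this diagram, together with the inequality $Q_1(\delta,q^\delta)\neq0$, is finitely satisfiable in $F$. So the valued field $K_0$ embeds elementarily in an ultrapower $F'$ of $F$ in which the inequality holds. By the Keisler--Shelah theorem with constants for $K_0$, the fields $K_0$ and $F'$ have ultrapowers that are isomorphic over $K_0$. An ultrapower of $F'$ is an ultrapower of $F$, so we obtain the required realization $(K,\psi)$.

Let $\mathfrak I$ be the additive group of those $u\in K$ whose valuation exceeds every integer. For $u\in\mathfrak I$, the character $b\mapsto\psi((1+u)b)$ is internal and extends $\psi_0$. It gives another realization, in which $x$ evaluates to
\[
\sum_jQ_j(\delta,q^\delta)\,\psi(b_j)\,\psi(ub_j).
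\]
The characters $u\mapsto\psi(ub_j)$ of $\mathfrak I$ are distinct, as one sees from $u=t_0/(b_i-b_j)$. By linear independence of characters, the sum is non-zero for some $u$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $f$ be an exponential*-constructible expression on $Y$ over $K_0$, and let $K$ be a realization. If $f_K$ vanishes on $Y(K_0)$, then it vanishes on $Y(K)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:orthogonal} with $S$ a point, and put $c_j(\gamma)=0$ where $W_\gamma$ is empty. For $\gamma\in\Gamma_0^d$ we can take $\omega$ in \eqref{eq:coefficient} to be supported on $K_0$-points, so $c_j(\gamma)=0$. It remains to show that a $\sC$-linear combination $c$ of constructible functions on $\Gamma^d$, defined over $K_0$, vanishes as soon as it vanishes on $\Gamma_0^d$.

We use induction on $d$, and Presburger cell decomposition over $\Gamma_0$ \cite[Theorem 1]{Cl03}. On each cell, once $\gamma'\in\Gamma^{d-1}$ is fixed, the last coordinate runs through consecutive terms of an arithmetic progression, and $c$ is a linear combination of a fixed finite set of functions $\lambda^aq^{b\lambda}$ of the index $\lambda$. Choose $K_0$-definable functions $\tau_1,\dots,\tau_r$ of $\gamma'$ that list $L$ consecutive terms in each cell, or all terms if there are fewer. Each $c(\gamma',\tau_i(\gamma'))$ vanishes on $\Gamma_0^{d-1}$, hence on $\Gamma^{d-1}$. The fact above, transferred to $\sC$, gives $c=0$.
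\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:D}]
By Lemma \ref{lem:restrict}, $f_K$ does not depend on the expression for $f$. Apply Proposition \ref{prop:closed} with $S$ a point. If $f$ is integrable, then $g\in R$ evaluates to $\int f_K$ in every realization, and it is the only such element by Lemma \ref{lem:separate}. If $K_0=F$, then $e$ and $g$ are complex numbers. So every realization gives the same answer as the trivial one. This proves Theorem \ref{thm:C}.

For Theorem \ref{thm:D}, take $e$, $g$ and $f^\flat$ from Proposition \ref{prop:closed}, and let $s\in S(K_0)$. By the two lemmas, each of the equalities $e(s)=0$, $f_s=f_s^\flat$ and $g(s)=\int f_s$ holds over $R$ if and only if it holds in every realization. The theorem follows.
\end{proof}

In the same way, Fubini's theorem and the change of variables formula hold for the $R$-valued integral. For example, if $f$ is integrable on $Y_1\times Y_2$ and $g$ is given by Theorem \ref{thm:D} with $S=Y_1$, then $g$ is integrable and $\int g=\int f$.

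\subsection{Two applications}

\begin{corollary}[Fourier inversion]
Let $f\in\Cexp(K_0^n)$ be integrable. Then the function $\widehat f(\xi)=\int f(x)\psi(x\cdot\xi)\,|dx|$ belongs to $\Cexp(K_0^n)$. If $\widehat f$ is integrable, then
\[
\int\widehat f(\xi)\,\psi(-z\cdot\xi)\,|d\xi|=q^{-n}f(z)
\]
for all $z$ outside a definable set of dimension $<n$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:D}. By Lemma \ref{lem:locconst}, we may assume that the phases and $\Gamma$-valued maps in an expression for $f$ are locally constant at $z$. Work in any realization. The integral of $\psi(x\cdot\xi)$ over $\xi\in B_{1-\gamma}(0)$ involves only semi-algebraic data, so it has its usual value $q^{n(\gamma-1)}\one_{B_\gamma(0)}(x)$. By Theorem \ref{thm:B}, for large $\gamma$,
\[
\int_{B_{1-\gamma}(0)}\widehat f(\xi)\psi(-z\cdot\xi)\,|d\xi|=q^{n(\gamma-1)}\int_{B_\gamma(z)}f=q^{-n}f(z).
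\]
Let $H\geqslant|\widehat f|$ be an integrable step function. By \eqref{eq:levels}, its integral outside $B_{1-\gamma}(0)$ tends to zero as $\gamma\to\infty$. So the formula holds in every realization, and hence in $R$.
\end{proof}

The last statement does not mention integration.

\begin{corollary}[Pigeonhole principle]
In a $P$-minimal field, for every $\gamma\geqslant0$ in the value group, each definable injection of $(\cO/B_\gamma(0))^n$ into itself is surjective.
\end{corollary}

\begin{proof}
Pass to a realization. Let $G\subseteq\cO^n\times\cO^n$ and $V\subseteq\cO^n$ be the preimages of the graph and of the image. Computing $\mu(G)$ in both orders gives $q^{-n\gamma}=q^{-n\gamma}\mu(V)$. So $\cO^n\setminus V$ is null. Being a union of boxes, it is empty.
\end{proof}

\end{document}
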